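\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\NN}{\mathcal N}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\und}{\underline}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{NC-smooth thickenings from connections: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

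\begin{document}

\begin{abstract}
Polishchuk and Tu showed that a torsion free connection on a smooth variety
extends to an NC-connection, unique up to conjugation, whose complex resolves
an NC-smooth thickening in the sense of Kapranov. We prove this theorem
without free Lie algebras, the Poincar\'e--Birkhoff--Witt theorem,
reductivity of the general linear group, or Kapranov's existence theorem for
affine thickenings. The statements about NC-connections come from an explicit
homotopy, whose Laplacian is a shift of the random-to-top shuffle.
NC-smoothness is verified from its definition, using Taylor's formula in
commuting variables and one identity for Poisson brackets.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Kapranov \cite{K} introduced NC-schemes as formal neighborhoods of ordinary
schemes in noncommutative directions. The NC-smooth ones are singled out by
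an infinitesimal lifting property. By iterating universal central extensions,
defined through Hochschild homology, he produced an NC-smooth thickening of
each smooth affine variety. Polishchuk and Tu \cite{PT} found a global
construction, modeled on Fedosov's quantization \cite{Fed}, whose input is a
torsion free connection. The later accounts known to us either quote their
theorem \cite{DP,P} or interpret it in terms of formal geometry \cite{O}.
Our aim is to give a simpler proof of it.

\subsection{The theorem and a summary of the proof}
For a smooth scheme $X$ let $\hat T_\OO(\Om^1)=\prod_{q\ge0}(\Om^1)^{\ot q}$,
and grade the sheaf of algebras
\[ \cA_X=\Om^\bullet\ot_\OO\hat T_\OO(\Om^1) \]
by the degree of the first factor.

\begin{defi}[{\cite[Def.\ 1.2.1]{PT}}]
An \emph{NC-connection} on $X$ is a derivation $D$ of $\cA_X$ of degree $1$
such that $D^2=0$, $D|_{\Om^\bullet}=d$, and for $\alpha\in\Om^1$
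\begin{equation}\label{form-eq}
D(1\ot\alpha)=\alpha\ot1+\sum_{q\ge1}\nabla_q(\alpha),\qquad
\nabla_q(\alpha)\in\Om^1\ot(\Om^1)^{\ot q}.
\end{equation}
\end{defi}

\begin{thm}[{\cite[Thm.\ 1.2.2]{PT}}]\label{main-thm}
Let $\nabla$ be a torsion free connection on a smooth scheme $X$.
\begin{itemize}
\item[(1)] Some NC-connection on $X$ has $\nabla_1=\nabla$.
\item[(2)] For every NC-connection $D$ the sheaves $\und H^i(\cA_X,D)$,
$i\ge1$, vanish.
\item[(3)] For every NC-connection $D$ the sheaf of algebras
$\und H^0(\cA_X,D)$, mapped to $\OO_X$ by the constant term, is an NC-smooth
thickening of $X$.
\item[(4)] Any two NC-connections on $X$ are conjugate by an $\OO$-algebra
automorphism of $\hat T_\OO(\Om^1)$ that is the identity modulo tensors of
degree $\ge2$.
\end{itemize}
\end{thm}

The proof in \cite{PT} is built around the enveloping algebra
$U(\mathcal Lie_+V)$ of the commutator subalgebra of a free Lie algebra.
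The PBW theorem identifies it with the cohomology of the leading term $\tau$
of $D$, and reductivity of $\operatorname{GL}(V)$ then gives a homotopy for
$\tau$. For (3), the Lie operad is used to map the same algebra onto the
graded algebra of a second commutator filtration. This allows a comparison
with the thickening supplied by Kapranov's existence theorem.

We replace these steps by two observations.

First, let $\kappa$ move a $1$-form from the exterior factor of $\cA_X$ to the
front of the tensor factor. On $p$-forms $\tau\kappa+\kappa\tau=p+N$, where
the eigenvalues of $N$ are nonnegative integers. This operator is invertible
for $p\ge1$, and so is $D\kappa+\kappa D$. That proves (2), and reduces (1)
and (4) to short inductions.

Second, in local coordinates $\hat T_\OO(\Om^1)$ is a completion of
$\OO\ot P$, where $P$ is a free algebra of horizontal sections. The graded
pieces of the commutator filtration of $P$ are modules over a polynomial ring,
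so the usual Taylor formula finds the horizontal sections in each piece. We
never need to know what these modules are. The answer shows that the algebra
of horizontal sections is as large as its abelianization allows, and this
forces the relevant central extensions to split.

Several ingredients are not new. Successive approximation controlled by the
Bianchi identity is Fedosov's method \cite{Fed}. The induction for (4), the
patching in Lemma \ref{local-lem}, the horizontal generators and ordered
Taylor series of Section \ref{flat-sec}, and the idea of comparing thickenings
through their graded algebras all occur in \cite{PT}. The operator $N$ is the
random-to-top shuffle, whose spectrum is classical (see \cite{DFP}, and
\cite{G} for such operators on tensor algebras). Closest to our treatment of
(3) is Corti\~nas's characterization of smoothness by the graded Poisson
algebra \cite[Thm.\ 3.4]{C}, proved with PBW quantization and universal
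central extensions. Graded pieces of the lower central series filtration are
realized as flat sections in \cite{JO}. We do not assume any of these
results. The only facts about NC-geometry that we quote are the foundational
ones recalled at the start of Section \ref{prelim-sec}.

Section \ref{prelim-sec} also contains two general lemmas. In Section
\ref{flat-sec} we treat a coordinate chart, and in Section \ref{global-sec}
we construct the homotopy and prove Theorem \ref{main-thm}.

\medskip\noindent
{\it Conventions.} The ground field $k$ has characteristic zero, and smooth
schemes are of finite type over $k$. Algebras are associative and unital.
Functions $x_1,\dots,x_n$ are called \emph{coordinates} if the $dx_i$ form a
basis of $\Om^1$. A connection is viewed as a map
$\nabla:\Om^1\to\Om^1\ot\Om^1$. It is torsion free exactly when its
composition with the wedge product is $d$.

\section{NC-connections and their horizontal sections}

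\subsection{Preliminaries on NC-algebras and NC-schemes}\label{prelim-sec}

For an algebra $S$ let $F^dS$ be the ideal generated by the products of
iterated commutators that involve at least $d$ brackets in total. Thus
$F^0S=S$ and $S/F^1S=S_{ab}$. Call a decreasing filtration $G$ of $S=G^0$ a
\emph{Poisson filtration} if
\[ G^aG^b\subset G^{a+b},\qquad [G^a,G^b]\subset G^{a+b+1}. \]
In this case $F^dS\subset G^d$, and $\gr_GS$ is a commutative algebra with a
Poisson bracket of degree $1$. The filtration $F$ is Poisson
\cite[Prop.\ 1.1.2]{K}, and by its definition $S_{ab}$ generates $\gr_FS$ as
a Poisson algebra.

Let $\NN_d$ be the category of algebras with $F^{d+1}=0$, and write
$S_d=S/F^{d+1}S$. One calls $S$ \emph{NC-complete} if $S=\varprojlim S_d$.
A \emph{central extension} is a surjection of algebras whose kernel is central
and has square zero. We use the following basic facts, whose proofs in
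\cite{K} do not depend on the ground field.

\begin{itemize}
\item[(K1)] A surjection in $\NN_d$ with nilpotent kernel is a composition of
central extensions \cite[Prop.\ 1.2.3]{K}.
\item[(K2)] For $S\in\NN_d$ and $g\in S_{ab}$, the preimages of the powers of
$g$ form an Ore set. The localization $S[g^{-1}]$ is flat over $S$, lies in
$\NN_d$, and has $\gr_F(S[g^{-1}])=(\gr_FS)[g^{-1}]$ \cite[Sec.\ 2.1]{K}.
\item[(K3)] For $S\in\NN_d$ the rings $S[g^{-1}]$ are the sections, over the
principal open subsets of $\Spec S_{ab}$, of the structure sheaf of a locally
ringed space $\Spec S$. Morphisms $\Spec\La\to\Spec S$ correspond to
homomorphisms $S\to\La$. For NC-complete $S$, the rings
$\varprojlim_dS_d[g^{-1}]$ define $\Spf S$ in the same way
\cite[Sec.\ 2.2]{K}.
\end{itemize}

An \emph{NC-scheme} is a locally ringed space $Y$ that is locally of the form
$\Spf S$. Put $Y^{\le d}=(Y,\OO_Y/F^{d+1}\OO_Y)$. One calls $Y$ a
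\emph{thickening} of the scheme $Y^{\le0}$.

\begin{defi}
A thickening $Y$ of a scheme of finite type is \emph{NC-smooth} if for each
$d$ the sheaf $\gr^d_F\OO_Y$ is coherent and, for each surjection
$\La'\to\La$ in $\NN_d$ with nilpotent kernel, every morphism
$\Spec\La\to Y^{\le d}$ extends to $\Spec\La'$.\footnote{As in
\cite[Def.\ 1.4.5]{K}, the $d$th truncation is tested on $\NN_d$. Since $d$ is
arbitrary, this is the lifting property of $Y$ for all NC-nilpotent algebras.}
\end{defi}

\begin{lem}\label{local-lem}
Let $Y$ be a thickening of a smooth scheme $X$. Suppose that $Y$ is covered by
open subsets $\Spf R$ such that, for all $d$, the $R_{ab}$-module $\gr^d_FR$
is finitely generated and every central extension $S\to R_d$ in $\NN_d$
splits. Then $Y$ is NC-smooth.
\end{lem}

\begin{proof}
Coherence follows from (K2). By (K1) it is enough to extend a morphism
$f:\Spec\La\to Y^{\le d}$ along a central extension $\La'\to\La$ in $\NN_d$,
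with kernel $I$. On a small principal open subset, $f$ is given by a
homomorphism $R_d\to\La[g^{-1}]$. The pullback to $R_d$ of the localized
extension is a central extension in $\NN_d$, and a splitting of it extends $f$
over this subset.

Two local extensions of $f$ differ by a derivation with values in the sheaf
$\tilde I$, and every such derivation can occur. Since $\tilde I$ is a central
bimodule, these derivations factor through the abelianization. Hence the local
extensions form a torsor under the quasicoherent sheaf
$\und\Hom(f_{ab}^*\Om^1_X,\tilde I)$ on the affine scheme $\Spec\La_{ab}$.
Such a torsor has a global section.
\end{proof}

Until the end of Section \ref{flat-sec} we fix a smooth commutative algebra
$A$ with coordinates $x_1,\dots,x_n$.

\begin{lem}\label{Poisson-lem}
Let $Q=\bigoplus_{d\ge0}Q^d$ be a graded Poisson algebra with bracket of degree
$1$, generated as a Poisson algebra by $Q^0=A$. Then for $d\ge0$
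\[ Q^{d+1}=\sum_i\{x_i,Q^d\}+\sum_{i,j}\{x_i,x_j\}Q^d. \]
\end{lem}

\begin{proof}
Put $W=\sum_i\{x_i,Q\}+\sum_{i,j}\{x_i,x_j\}Q$ and
$J=\{u\in Q\mid uQ\subset W\}$. The ideal $J$ contains the elements
$\{x_i,x_j\}$. It is stable under each $\{x_i,\cdot\}$, because
$\{x_i,u\}v=\{x_i,uv\}-u\{x_i,v\}$. As $a\mapsto\{a,u\}$ is a derivation
$A\to Q$, we have
\begin{equation}\label{chain-eq}
\{a,u\}=\sum_i\frac{\pa a}{\pa x_i}\{x_i,u\}\qquad(a\in A,\ u\in Q).
\end{equation}
So $J$ contains $\{A,A\}$ and is stable under $\{A,\cdot\}$. It therefore
contains all iterated brackets of elements of $A$. These generate the ideal
$Q^{>0}$, whence $Q^{>0}\subset J\subset W$.
\end{proof}

Let $P=k\langle z_1,\dots,z_n\rangle$ be the free algebra, so that
$P_{ab}=k[z]$. Set
\[ M^d=\gr^d_FP,\qquad B^d=A\ot_{k[z]}M^d, \]
where $k[z]\to A$ sends $z_i$ to $x_i$.

\begin{cor}\label{span-cor}
(i) The $k[z]$-module $M^d$ is finitely generated.

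\noindent
(ii) If $S_{ab}=A$, then any homomorphism $P\to S$ taking each $z_i$ to a
lifting of $x_i$ induces surjections $B^d\to\gr^d_FS$.
\end{cor}

\begin{proof}
In Lemma \ref{Poisson-lem}, suppose that a set $\Sigma$ generates the
$A$-module $Q^d$. By \eqref{chain-eq},
$\{x_i,am\}=a\{x_i,m\}+\sum_j(\pa a/\pa x_j)\{x_i,x_j\}m$. Hence the elements
$\{x_i,m\}$ and $\{x_i,x_j\}m$, for $m\in\Sigma$, generate $Q^{d+1}$. By
induction, $Q^d$ is generated by finitely many expressions formed from the
$x_i$ by brackets and products. Apply this to $\gr_FP$ (with $k[z]$ in place
of $A$) and to $\gr_FS$.
\end{proof}

\subsection{The thickening of a coordinate chart}\label{flat-sec}

Write $e_i$ for $dx_i$ regarded as a generator of the tensor algebra, so that
$\hat T_A(\Om^1_A)=A\langle\langle e_1,\dots,e_n\rangle\rangle$. We call the
degree in the variables $e_i$ the \emph{weight}. Let $\pa_i$ be the continuous
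$A$-linear derivation with $\pa_ie_j=\delta_{ij}$, and let $\pa/\pa x_i$ act on
coefficients. The derivations
\[ D_i=\pa/\pa x_i+\pa_i \]
commute, so $\sum_idx_i\ot D_i$ defines an NC-connection on $\Spec A$. We call
it the \emph{coordinate NC-connection}. Let
\[ R=\bigcap_i\ker D_i\subset A\langle\langle e\rangle\rangle \]
be its algebra of horizontal sections, and let $\pi:R\to A$ be the constant
term. The substitution $z_i=x_i-e_i$ identifies $A\langle e\rangle$ with
$A\ot_kP$ and $D_i$ with $\pa/\pa x_i\ot1$. In particular, $P\subset R$.

\begin{thm}\label{flat-thm}
(i) The algebra $R$ is NC-complete, $\pi$ identifies $R_{ab}$ with $A$, and
the maps $B^d\to\gr^d_FR$ are bijective.

\noindent
(ii) Every central extension $S\to R_d$ in $\NN_d$ splits.

\noindent
(iii) The sheaf of horizontal sections on $\Spec A$ is the structure sheaf of
$\Spf R$.
\end{thm}

We first study the filtration that $R$ inherits from the ambient algebra.
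Since $A$ is central,
\[ F^d(A\langle e\rangle)=A\ot_kF^d(k\langle e\rangle)=A\ot_kF^dP. \]
The middle expression shows that this ideal is homogeneous and lies in weights
$\ge d$. Let $\ov F^d\subset A\langle\langle e\rangle\rangle$ be its closure,
that is, the product of its homogeneous components. Put
\[ G^d=R\cap\ov F^d. \]
By continuity, $G$ is a Poisson filtration. The algebra $R$ is complete for
$G$, because each $G^d$ is closed in $A\langle\langle e\rangle\rangle$ and lies
in weights $\ge d$.

\begin{lem}\label{Taylor-lem}
The map $\pi$ identifies $R/G^1$ with $A$, and the inclusion $P\subset R$
induces isomorphisms $B^d\to\gr^d_GR$.
\end{lem}

\begin{proof}
The quotient $\ov F^d/\ov F^{d+1}$ is the completion of $A\ot_kM^d$, which is a
finitely generated graded module over the commutative noetherian ring
$A[e]=A\ot_kk[z]$. Therefore
\[ \ov F^d/\ov F^{d+1}=A[[e]]\ot_{A[e]}(A\ot_kM^d)=A[[e]]\ot_{k[z]}M^d, \]
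where $z_i$ acts on $A[[e]]$ as $x_i-e_i$, and $D_i$ acts on the first factor.

The Taylor automorphism $\theta=\exp(-\sum_ie_i\,\pa/\pa x_i)$ of $A[[e]]$
satisfies $\theta(x_i)=x_i-e_i$ and $D_i\theta=\theta\pa_i$. Since $M^d$ is
finitely presented, tensoring with it commutes with products. So $\theta\ot1$
is an isomorphism
\[ B^d[[e]]\longrightarrow\ov F^d/\ov F^{d+1} \]
that carries $\pa_i$ to $D_i$. A series killed by all the $\pa_i$ is constant.
Thus $a\ot m\mapsto\theta(a)\ot m$ identifies $B^d$ with the space of
horizontal elements of $\ov F^d/\ov F^{d+1}$.

This space contains $\gr^d_GR$. To see that they are equal, let
$\sigma(a)\in A\langle\langle e\rangle\rangle$ be the series $\theta(a)$ with
each monomial written in the order $e_1^{\nu_1}\cdots e_n^{\nu_n}$. The $\pa_i$
act on ordered monomials as they do on commutative ones, so $\sigma(a)\in R$.
If $p\in F^dP$ represents $m$, then $\sigma(a)p\in G^d$ represents
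$\theta(a)\ot m$. Hence $a\ot m\mapsto\sigma(a)p$ is an isomorphism
$B^d\to\gr^d_GR$. As $\pi\sigma(a)=a$ and $\pi(G^1)=0$, both assertions follow.
\end{proof}

\begin{lem}\label{max-lem}
Let $f:S\to R/G^{d+1}$ be a surjective homomorphism such that
$\ker(\pi f)=F^1S$. Then $\ker f=F^{d+1}S$.
\end{lem}

\begin{proof}
Since $G$ is Poisson, $f$ maps $F^mS$ into $G^m/G^{d+1}$ for $m\le d+1$. In
particular, it kills $F^{d+1}S$. Lift $P\to R/G^{d+1}$ to a homomorphism
$P\to S$. For $m\le d$ we obtain maps
\[ B^m\longrightarrow\gr^m_FS\longrightarrow\gr^m_GR. \]
The first is surjective by Corollary \ref{span-cor}, and the composition is
injective by Lemma \ref{Taylor-lem}. So the second is injective for every
$m\le d$, which gives $\ker f\subset F^{d+1}S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat-thm}]
(i) By Lemma \ref{Taylor-lem}, $A$ generates $\gr_GR$ as a Poisson algebra.
Lemma \ref{Poisson-lem} then shows that each element of $G^{d+1}$ is congruent
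modulo $G^{d+2}$ to a sum
\[ \sum_i[z_i,u_i]+\sum_{i,j}[z_i,z_j]v_{ij} \]
with $u_i,v_{ij}\in G^d$. Given $r\in G^1$, apply this to the successive
remainders for $d=0,1,\dots$. The resulting series of coefficients converge in
$R$, so $r$ is equal to one such finite sum, with $u_i,v_{ij}\in R$. Hence
$G^1=F^1R$. Now Lemma \ref{max-lem} with $S=R$ gives $G^{d+1}=F^{d+1}R$ for all
$d$, and (i) follows from the corresponding properties of $G$.

(ii) Let $I$ be the kernel of $S\to R_d$. The surjection $S_{ab}\to A$ has as
its kernel the image of $I$, which has square zero. Since $A$ is smooth, there
is an algebra section $A\to S_{ab}$. Let $S'\subset S$ be the preimage of its
image. Then $S=S'+I$, so $S'\to R_d$ is surjective, and the kernel of
$S'\to A$ is $F^1S$.

The ideal $I$ is central and annihilates commutators, since
$u[b,c]=[ub,c]=0$ for $u\in I$. So a product $a[b,c]a'$ does not change when
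$a,b,c,a'$ are changed by elements of $I$. Therefore $F^1S=F^1S'$. By Lemma
\ref{max-lem}, the kernel of $S'\to R_d$ is $F^{d+1}S'$, which is zero because
$S\in\NN_d$. The inverse of $S'\to R_d$ is the required splitting.

(iii) The horizontal sections over $\Spec A[g^{-1}]$ form the algebra $R'$
obtained from $A[g^{-1}]$ by the same construction. As $F^1R'_d$ is nilpotent,
the restriction $R_d\to R'_d$ inverts all liftings of powers of $g$. It thus
induces a map $R_d[g^{-1}]\to R'_d$. By (i) and (K2), on $\gr^m_F$ with
$m\le d$ this map is the identity of $B^m[g^{-1}]$, so it is an isomorphism.
Hence $R'=\varprojlim R'_d=\varprojlim R_d[g^{-1}]$. These identifications
commute with restrictions by the universal property of localization.
\end{proof}

\subsection{The homotopy and the global construction}\label{global-sec}

Let $X$ be any smooth scheme. Write $\cA=\cA_X$ and
$E=1\ot\Om^1\subset\cA^0$. Let $\cA^{p,q}=\Om^p\ot E^{\ot q}$ be the part of
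degree $p$ and weight $q$, and let $\cA_{\ge q}$ be the ideal of series in
weights $\ge q$. Locally $\cA_{\ge q}=E^{\ot q}\cA$, so every derivation of
$\cA$ maps $\cA_{\ge q}$ into $\cA_{\ge q-1}$ and is continuous. Derivations of
degree $p$ that vanish on $\Om^\bullet$ correspond to $\OO$-linear maps
$E\to\cA^p$. By the Leibniz rule,
\begin{equation}\label{ideal-eq}
\text{if such a derivation maps $E$ into $\cA_{\ge q}$, it maps all of $\cA$
into $\cA_{\ge q}$.}
\end{equation}

Let $\tau$ be the derivation of this kind with
$\tau(1\ot\alpha)=\alpha\ot1$. It lowers the weight by $1$, and $\tau^2=0$.
If a derivation $D$ extends $d$ and has the form \eqref{form-eq}, then $D-\tau$
preserves every $\cA_{\ge q}$.

\begin{prop}\label{homotopy-prop}
Let $\delta$ be a $k$-linear operator of degree $1$ on $\cA$ such that
$\delta^2=0$ and $\delta-\tau$ preserves every $\cA_{\ge q}$. Then there are
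maps of sheaves $h_\delta:\cA^p\to\cA^{p-1}$, $p\ge1$, with
\[ \delta h_\delta+h_\delta\delta=\id\quad\text{on }\cA^p\text{ for }p\ge1. \]
The map $h=h_\tau$ is $\OO$-linear and takes $\cA^{p,q}$ to $\cA^{p-1,q+1}$.
\end{prop}

\begin{proof}
In local coordinates $\tau(\omega\ot t)=\sum_idx_i\wedge\omega\ot\pa_it$. Let
$\iota_i$ be the contraction with $\pa/\pa x_i$, and define
\[ \kappa(\omega\ot t)=\sum_i\iota_i\omega\ot e_it,\qquad
   N(\omega\ot t)=\sum_i\omega\ot e_i\pa_it. \]
These $\OO$-linear operators are sums over a pair of dual bases, so they are
defined globally. Regard $dx_i$ and $e_i$ as operators of left multiplication.
The relations $\pa_ie_j-e_j\pa_i=\delta_{ij}$ and
$dx_i\,\iota_j+\iota_j\,dx_i=\delta_{ij}$ give
\[ \tau\kappa+\kappa\tau=\sum_idx_i\,\iota_i+\sum_ie_i\pa_i=p+N
   \quad\text{on }\cA^p. \]

Put $N_m=\sum e_{i_1}\cdots e_{i_m}\pa_{i_1}\cdots\pa_{i_m}$, summed over all
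sequences of indices, so that $N_1=N$. The $\pa_i$ commute with each other, so
the first relation gives $N_mN=N_{m+1}+mN_m$. Consequently
\[ N(N-1)\cdots(N-q)=N_{q+1}=0\quad\text{in weight }q. \]
Since $k$ has characteristic zero, $p+N$ is invertible on $\cA^{p,q}$ for
$p\ge1$.

The operator $\Delta=\delta\kappa+\kappa\delta$ differs from $p+N$ by an
operator that takes $\cA_{\ge q}$ to $\cA_{\ge q+1}$. Hence it is invertible on
$\cA^p$ for $p\ge1$, by a geometric series. It commutes with $\delta$ because
$\delta^2=0$. So we can take $h_\delta=\kappa\Delta^{-1}$. In particular,
$h=\kappa(p+N)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
(1) Start with the derivation $D$ that extends $d$ and has
$D(1\ot\alpha)=\alpha\ot1+\nabla\alpha$. The weight $0$ part of
$D^2(1\ot\alpha)$ is $d\alpha-\wedge(\nabla\alpha)$, which vanishes because
$\nabla$ is torsion free.

Suppose now that $D$ extends $d$, has the form \eqref{form-eq}, and satisfies
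$D^2(E)\subset\cA_{\ge q}$ for some $q\ge1$. The operator $D^2$ is a derivation
vanishing on $\Om^\bullet$. Let $c:E\to\cA^{2,q}$ be the weight $q$ part of
$D^2|_E$, an $\OO$-linear map. For $e\in E$, \eqref{ideal-eq} gives
\[ D(D^2e)=D^2(De)\in\cA_{\ge q}. \]
In weight $q-1$ this says $\tau c(e)=0$, and so $\tau hc=c$. Let $\rho$ be the
derivation of degree $1$ that vanishes on $\Om^\bullet$ and equals $hc$ on $E$.
Its image lies in $\cA_{\ge q+1}$, so
\[ (D-\rho)^2e\equiv D^2e-D\rho e\equiv c(e)-\tau hc(e)=0
   \pmod{\cA_{\ge q+1}}. \]
Replace $D$ by $D-\rho$ and repeat. The $q$th step changes only
$\nabla_{q+1}$, so the process converges to an NC-connection with
$\nabla_1=\nabla$.

(2) Apply Proposition \ref{homotopy-prop} to $\delta=D$.

(4) Let $D$ and $D'$ be NC-connections with $(D-D')(E)\subset\cA_{\ge q}$,
where $q\ge1$. This always holds for $q=1$. Let $c:E\to\cA^{1,q}$ be the weight
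$q$ part of $(D-D')|_E$, again an $\OO$-linear map. By \eqref{ideal-eq},
\[ D(D-D')e=-(D-D')D'e\in\cA_{\ge q}, \]
so as before $\tau c=0$ and $\tau hc=c$. Let $\phi_q$ be the continuous
$\Om^\bullet$-linear algebra automorphism of $\cA$ with $\phi_q(e)=e+hc(e)$.
It is the identity modulo $\cA_{\ge q+1}$, and $\phi_q^{-1}(e)\equiv e-hc(e)$
modulo $\cA_{\ge q+2}$. Hence
\[ \phi_qD\phi_q^{-1}(e)\equiv De-\tau hc(e)\equiv D'e\pmod{\cA_{\ge q+1}}. \]
Replace $D$ by $\phi_qD\phi_q^{-1}$ and repeat. The products
$\phi_q\cdots\phi_1$ converge to an automorphism of the required form that
conjugates the original $D$ to $D'$.

(3) Cover $X$ by affine open subsets that have coordinates. On each of them,
(4) conjugates $D$ to the coordinate NC-connection by an automorphism that
preserves constant terms. By Theorem \ref{flat-thm}, the sheaf
$\und H^0(\cA_X,D)$ is therefore a thickening of $X$ satisfying the hypotheses
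of Lemma \ref{local-lem}. So it is NC-smooth.
\end{proof}

\begin{rem}
The recursion in (1) is explicit. For instance, $p+N=3$ on $\cA^{2,1}$, so
$\nabla_2=-\frac13\kappa\circ\nabla^2$, where $\nabla^2$ is the curvature.
\end{rem}

\begin{rem}
A smooth affine scheme has a connection, since $\Om^1$ is projective, and
subtracting half of the torsion makes it torsion free. The argument above thus
also gives an independent proof that smooth affine schemes have NC-smooth
thickenings (cf.\ \cite[Thm.\ 1.6.1]{K}). That result is an input to the proof
of (3) in \cite[Thm.\ 2.3.14]{PT}.
\end{rem}

\end{document}
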